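\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\MM}{\mathfrak M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rlp}{rlp}
\DeclareMathOperator{\llp}{llp}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{Colim}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
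\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumptions}[theorem]{Assumptions}

\begin{document}

\title{Minimal model structures with prescribed fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smith conjectured that among the combinatorial model structures with prescribed cofibrations there is one with fewest weak equivalences. We show that the dual statement, where the fibrations are prescribed, is independent of ZFC relative to large cardinals. It holds in full generality if there is a proper class of supercompact cardinals, and every combinatorial model category then has a universal right localization at any set of arrows. Conversely, it implies that there is a proper class of almost strongly compact cardinals, and its restriction to the case where all objects are fibrant is equivalent to this axiom. In the constructible universe it fails for abelian groups and surjections. We also prove that Vop\v{e}nka's principle holds if and only if every model structure with cofibrantly generated fibrations on a locally presentable category is combinatorial. The main tool is a decomposition of cofibrations into small pieces, obtained by applying the fat small object argument to towers of cylinders.
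\end{abstract}

\tableofcontents

\section{Main results}

A \emph{costructured category} is a locally presentable category $\C$ together with a weak factorization system (anodyne cofibrations, fibrations) generated by a set $J$ of arrows. A \emph{model structure on $\C$} always means a Quillen model structure with these fibrations. It is determined by its class $\W$ of weak equivalences, and we order model structures by inclusion of these classes.

\begin{definition}
Let $S$ be a set of arrows of a costructured category $\C$. A \emph{minimal model structure for $S$} is a least element among the combinatorial model structures on $\C$ with $S\subset\W$. When $S$ is empty we omit it.
\end{definition}

The same definition can be made with the cofibrations prescribed instead. J.~Smith claimed that the minimal structure then always exists (see \cite{Ros}). Rosick\'y and Tholen \cite{RT} proved this from Vop\v{e}nka's principle. Cisinski \cite{Cis} proved it in ZFC for the monomorphisms of a topos, and Henry \cite{Hen} for all tractable classes of cofibrations.

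These results cannot be dualized, because the opposite of a locally presentable category is almost never locally presentable. We call \emph{the dual of Smith's conjecture} the assertion that every costructured category has a minimal model structure for every set of arrows. Our main result is:

\begin{theorem}\label{th:main}
If there is a proper class of supercompact cardinals, then the dual of Smith's conjecture holds.
\end{theorem}

No properness, tractability or enrichment is assumed. For given $\C$ and $S$, one sufficiently large supercompact cardinal $\kappa$ is enough, and the minimal structure is then $\kappa$-combinatorial.

Right Bousfield localizations are usually built from a set of \emph{objects}, under a properness assumption or as semi-model structures \cite{Hir,Bar}. Our proof allows one to prescribe the \emph{arrows} to be inverted:

\begin{theorem}\label{th:loc}
Assume that there is a proper class of supercompact cardinals. Let $M$ be a combinatorial model category and $S$ a set of arrows. Among the combinatorial model structures with the same fibrations as $M$ whose equivalences include $S$ and the equivalences of $M$, there is a least one.
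\end{theorem}

In contrast with Henry's theorem, the large cardinals cannot be removed. A cardinal $\kappa$ is \emph{$\mu$-strongly compact} if every proper $\kappa$-complete filter extends to a $\mu$-complete ultrafilter. Condition (1) below is equivalent to the existence of a proper class of almost strongly compact cardinals (see \cite{BU}). It follows from a proper class of strongly compact cardinals, and it implies a proper class of measurable cardinals.

\begin{theorem}\label{th:fibrant}
The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item For every cardinal $\mu$ there is a $\mu$-strongly compact cardinal.
\item Every costructured category in which all objects are fibrant has a minimal model structure for every set $S$.
\item For every ring $R$, the category of $R$-modules, with the surjections as fibrations, has a minimal model structure.
\end{enumerate}
When these hold, the structure in (2) is least among all model structures with $S\subset\W$, combinatorial or not.
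\end{theorem}

\begin{example}\label{ex:Ab}
If the category of abelian groups, with the surjections as fibrations, has a minimal model structure, then there is an $\omega_1$-strongly compact cardinal. So it has none in the constructible universe.
\end{example}

\begin{cor}
The dual of Smith's conjecture is not provable in ZFC, if ZFC is consistent. It is not refutable in ZFC, if a proper class of supercompact cardinals is consistent.
\end{cor}

The last two results concern model structures that are not assumed to be combinatorial. The first is the counterpart for fibrations of the theorem of Rosick\'y and Tholen. It is a statement about classes, which we read in G\"odel--Bernays set theory with global choice.

\begin{theorem}\label{th:VP}
Vop\v{e}nka's principle holds if and only if every model structure on every costructured category is combinatorial.
\end{theorem}

The second shows that allowing such structures does not restore a theorem of ZFC.

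\begin{theorem}\label{th:none}
Assume that the measurable cardinals do not form a proper class. Then there are a locally finitely presentable category, in which every arrow is declared a fibration, and an arrow $s$, with the following property. No model structure with $s\in\W$ is contained in all the combinatorial model structures with $s\in\W$.
\end{theorem}

\begin{remark}
Two questions remain. We do not know where the full dual conjecture lies between the hypothesis of Theorem~\ref{th:main} and condition (1) of Theorem~\ref{th:fibrant}. Also, we describe the minimal class of equivalences explicitly only when all objects are fibrant (Section~\ref{sec:fibrant}). In general we obtain it as an intersection.
\end{remark}

\section{Overview of the proof}

An intersection of a \emph{set} of combinatorial model structures on $\C$ is again one; the binary case is studied by Corrigan-Salter \cite{Cor}. The problem is thus to show that the cofibrations of all these structures together are generated by a set.

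For classes of modules there is a familiar strategy, going back to Kaplansky. One finds a small submodule in the class, checks that the quotient is still in the class, and repeats. Cox \cite{Cox} carries this out with supercompact cardinals and Vop\v{e}nka's principle, and Cort\'es-Izurdiaga and \v{S}aroch \cite{CS} use strongly compact cardinals. See \cite{CKR} for related criteria in locally presentable categories, and \cite{RTA,CGR} for consequences of Vop\v{e}nka's principle for subcategories closed under colimits.

For cofibrations, the step that breaks down is the passage to the quotient. If $A\to B'$ and $A\to B$ are cofibrations, a map $B'\to B$ under $A$ need not be one. It is one if it has the homotopy extension property, and this property only involves cylinders and anodyne cofibrations. The anodyne cofibrations are the same in all the model structures being compared, and they have a fixed set of generators.

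We therefore replace a cofibration by the whole tower of its iterated cylinders, which we call a frame. The fat small object argument \cite{Lur,MRV}, in the form given in \cite{Hen}, cuts a frame into subframes whose inclusions all have the homotopy extension property. This gives a criterion, valid in ZFC, for decomposing a cofibration into small ones (Proposition~\ref{prop:decomp}). Large cardinals are used only to find small cofibrant subframes. We do this in Section~\ref{sec:reflection} by elementary embeddings and in Section~\ref{sec:fibrant} by ultraproducts. The verification of the model axioms in Section~\ref{sec:fibrant} is close in spirit to Isaev's \cite{Isa}.

The converses are in Section~\ref{sec:necessary}. They rest on the theorem of \L o\'s and Eda on slender modules. The use of reduced powers there is borrowed from the study of radicals of abelian groups by Eda and Abe \cite{EA} and by Bagaria and Magidor \cite{BM}.

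\section{Preliminaries and notations}

We write $\rlp(I)$ and $\llp(I)$ for the arrows with the right and left lifting property against $I$, and $\cof(I)=\llp(\rlp(I))$. A fibration that is an equivalence is called \emph{trivial}. Throughout, $\C$ is a costructured category, and ``anodyne'' means ``anodyne cofibration''.

\begin{lemma}\label{lem:recog}
Let $\W$ be a class of arrows that satisfies $2$-out-of-$3$ and contains the anodyne arrows. If the fibrations in $\W$ form the right class of a weak factorization system, then $\W$ defines a model structure on $\C$. If they form a class $\rlp(I)$ for a set $I$, this structure is combinatorial.
\end{lemma}

\begin{proof}
Call the left class the cofibrations. Anodyne arrows are cofibrations in $\W$. Conversely, factor a cofibration $i\in\W$ as $pj$, with $j$ anodyne and $p$ a fibration. Then $p\in\W$, so $i$ is a retract of $j$. Closure of $\W$ under retracts is automatic \cite[Proposition 7.8]{JT}.
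\end{proof}

In particular, let $(\W_a)$ be a set of combinatorial model structures, with generating cofibrations $I_a$. Then $\bigcap\W_a$ is a combinatorial model structure, with cofibrations generated by $J\cup\bigcup I_a$.

\begin{example}\label{ex:WT}
Let $T$ be an object such that $\Hom(T,j)$ is bijective for every anodyne $j$. Let $\W_T$ be the class of arrows $f$ with $\Hom(T,f)$ bijective. The fibrations in $\W_T$ form the class $\rlp(J\cup\{\emptyset\to T,\ T\amalg T\to T\})$. So $\W_T$ is a combinatorial model structure.
\end{example}

\begin{remark}\label{rk:abs}
Suppose that $\C$ is locally $\lambda$-presentable, and that $J$ lies in a small skeleton $\A$ of its $\lambda$-presentable objects. We identify $\C$ with the category of presheaves on $\A$ that send $\lambda$-small colimits to limits. Let $N$ be a transitive class model of ZFC that contains $\A$ and is closed under $\theta$-sequences, where $\theta\geqslant\lambda+|\A|$.

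The category $\C^N$ defined in $N$ consists of the objects and arrows of $\C$ that lie in $N$. It contains every arrow between two of its objects whose domain has cardinality at most $\theta$. Colimits in $\C^N$ are colimits in $\C$. Indeed, they are obtained from colimits of presheaves by a transfinite construction that only uses such colimits and maps out of presheaves of cardinality at most $\theta$. Hence:
\begin{itemize}
\item for arrows of $N$, the right lifting property against an arrow between objects of cardinality at most $\theta$ means the same in $N$ as in the universe, and in particular so does being a fibration;
\item an arrow that is anodyne in $N$ is a retract of a $J$-cellular map, and so is anodyne.
\end{itemize}
\end{remark}

\section{Frames}\label{sec:frames}

\begin{definition}
A \emph{frame} $X$ consists of objects $X^n$ for $n\geqslant-1$ and of arrows
\[ c^n_X:\partial X^n\to X^n,\qquad r:X^{n+1}\to X^n\qquad(n\geqslant0), \]
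where
\[ \partial X^0=X^{-1},\qquad \partial X^{n+1}=X^n\amalg_{\partial X^n}X^n, \]
and $rc^{n+1}_X$ is the codiagonal. We write $s,t:X^n\to X^{n+1}$ for the two components of $c^{n+1}_X$.

Given a class $\T$ of fibrations, $X$ is \emph{$\T$-cofibrant} if every $c^n_X$ is in $\llp(\T)$.
\end{definition}

Thus $sc^n_X=tc^n_X$ and $rs=rt=1$. Frames are augmented reflexive coglobular objects, that is, diagrams of a fixed countable shape. They form a locally presentable category, and the functors $X\mapsto c^n_X$ to the arrow category $\C^\to$ preserve colimits. We write $\underline A$ for the constant frame on an object $A$.

\begin{definition}
The \emph{latching maps} of a morphism of frames $f:X\to Y$ are the arrows
\[ \ell^n(f):X^n\amalg_{\partial X^n}\partial Y^n\to Y^n. \]
We say that $f$ is \emph{special} if it is invertible in degree $-1$ and the arrows
\[ (f,s):X^{n+1}\amalg_{X^n}Y^n\to Y^{n+1}\qquad(n\geqslant0) \]
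are anodyne, where the pushout is formed along $s$.
\end{definition}

For $A=Y^{-1}$, the morphism $\underline A\to Y$ has latching maps $c^n_Y$. It is special exactly when the arrows $s$ of $Y$ are anodyne. As usual, $\ell^n$ takes pushouts to pushouts, and takes a transfinite composite to a transfinite composite of pushouts of latching maps.

\begin{construction}\label{cons:frame}
Let $c:A\to B$ be a cofibration in a model structure on $\C$. Put $c^0_Y=c$, and obtain $c^{n+1}_Y$ and $r$ by factoring the codiagonal of $c^n_Y$ as a cofibration followed by a trivial fibration. The arrows $s$ are cofibrations and equivalences, hence anodyne. We call $Y$ a \emph{frame of $c$}.
\end{construction}

The next lemma is the homotopy extension property.

\begin{lemma}\label{lem:HEP}
Let $f:X\to Y$ be special and $p$ a fibration. Let $(u,g)$ be a square from $c^n_Y$ to $p$, let $v$ be a filler for it, and let $w$ be a filler for its restriction to $c^n_X$. Assume that the square from $c^{n+1}_X$ to $p$ given by $(vf,w)$ and $gfr$ has a filler. Then $(u,g)$ has a filler $w'$ with $w'f=w$.
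\end{lemma}

\begin{proof}
Let $H$ be the assumed filler, so that $Hs=vf$ and $Ht=w$. The arrow $(H,v)$ is defined on $X^{n+1}\amalg_{X^n}Y^n$ and lies over $gr$. As $f$ is special, it extends to an arrow $H'$ defined on $Y^{n+1}$ with $pH'=gr$. Put $w'=H't$. Then $pw'=g$, $w'c^n_Y=H'sc^n_Y=u$, and $w'f=Ht=w$.
\end{proof}

\begin{cor}\label{cor:cancel}
The latching maps of a special morphism between $\T$-cofibrant frames are in $\llp(\T)$.
\end{cor}

\begin{proof}
A square from $\ell^n(f)$ to $p\in\T$ is a square $(u,g)$ from $c^n_Y$ to $p$ together with a filler $w$ of its restriction to $c^n_X$. The fillers $v$ and $H$ of the lemma exist because $Y$ and $X$ are $\T$-cofibrant.
\end{proof}

\begin{lemma}
The special morphisms form a class $\cof(K)$ for a set $K$.
\end{lemma}

\begin{proof}
Makkai and Rosick\'y proved that the inverse image of a cofibrantly generated class under a colimit preserving functor between locally presentable categories is cofibrantly generated \cite[Theorem 3.2 and Remark 3.8]{MR}. Apply this to the functor
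\[ X\mapsto\big(X^{-1},(s:X^n\to X^{n+1})_{n\geqslant0}\big)\in\C\times\prod_n\C^\to. \]
On $\C$ we take the isomorphisms. On $\C^\to$ we take the squares whose pushout corner map is anodyne.

The latter class is generated by two families. The first consists of the squares $(\emptyset\to A)\to(\emptyset\to B)$ for $A\to B$ in $J$. The second consists of the squares $1_A\to1_B$, for $A\to B$ in a set of arrows for which all arrows of $\C$ are cellular. Such a set exists by \cite[Lemma 4.12]{Hen}.
\end{proof}

\begin{assumptions}\label{ass:lambda}
From now on $S$ is a set of arrows, and $\lambda$ is an uncountable regular cardinal such that $\C$ is locally $\lambda$-presentable and the arrows of $J$, $S$ and $K$ have $\lambda$-presentable domains and codomains. A frame is $\lambda$-presentable if and only if it is so in each degree. We fix a skeleton $\A$ as in Remark~\ref{rk:abs}, containing $J$ and $S$, and we take $\lambda$-presentable frames to have values in $\A$.
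\end{assumptions}

\begin{notation}
A \emph{sieve} in a poset $P$ is a downward closed subset. The poset is \emph{locally $\lambda$-small} if each principal sieve has cardinality less than $\lambda$. For a diagram $\Y$ indexed by $P$ and a sieve $V$, we put $\Y(V)=\colim_{x\in V}\Y(x)$. This takes directed unions of sieves to colimits, and
\[ \Y(U\cup V)=\Y(U)\amalg_{\Y(U\cap V)}\Y(V). \]
\end{notation}

\begin{lemma}\label{lem:pres}
Let $Y$ be a frame whose arrows $s$ are anodyne, and let $A=Y^{-1}$. There are a locally $\lambda$-small well-founded poset $P$, a sieve $P_0$, and a $P$-diagram $\Y$ of $\lambda$-presentable frames such that:
\begin{itemize}
\item $\Y(P_0)\to\Y(P)$ is the morphism $\underline A\to Y$;
\item $\Y(V)\to\Y(V')$ is special whenever $V\subset V'$ are sieves and $V'\setminus V$ is disjoint from $P_0$.
\end{itemize}
If $A$ is initial, we can take $P_0$ empty.
\end{lemma}

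\begin{proof}
This is the fat small object argument. Enlarge $K$ to all special morphisms between $\lambda$-presentable frames. Then every special morphism is $K$-cellular \cite[Proposition A.1.5.12]{Lur}. Write $\underline A$ as the colimit of a diagram of $\lambda$-presentable frames indexed by a locally $\lambda$-small well-founded poset $P_0$ \cite[Lemma 4.12]{Hen}.

By \cite[Lemma 4.10]{Hen}, this diagram extends to a locally $\lambda$-small well-founded poset $P$ having $P_0$ as a sieve. The extension has colimit $Y$, and for $x\notin P_0$ the morphism $\Y(\{y<x\})\to\Y(x)$ is a pushout of a member of $K$. The morphism $\Y(V)\to\Y(V')$ is a transfinite composite of pushouts of these, for $x\in V'\setminus V$ \cite[Lemma 4.4]{Hen}.
\end{proof}

We call $(P,P_0,\Y)$ a \emph{presentation} of $Y$.

\begin{prop}\label{prop:decomp}
Let $\T$ be a class of fibrations, $\kappa\geqslant\lambda$ a regular cardinal, and $(P,P_0,\Y)$ a presentation of a frame $Y$. Assume:
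\begin{enumerate}
\item[$(*)$] For every sieve $U\supset P_0$ with $\Y(U)$ $\T$-cofibrant and every $x\in P$, there is a $\kappa$-small sieve $V\ni x$ such that $\Y(V)$ and $\Y(U\cap V)$ are $\T$-cofibrant.
\end{enumerate}
Then each $c^n_Y$ is a transfinite composite of pushouts of arrows of $\llp(\T)$ between $\kappa$-presentable objects.
\end{prop}

\begin{proof}
Let $I$ be the class of arrows of $\llp(\T)$ between $\kappa$-presentable objects. We build a continuous chain of sieves $U_\alpha$, starting with $P_0$, such that the latching maps of each $\Y(U_\alpha)\to\Y(U_{\alpha+1})$ are pushouts of arrows of $I$.

Suppose the chain is built up to $U=U_\alpha$. The arrows $c^n_{\Y(U)}$ are the latching maps of $\Y(P_0)\to\Y(U)$. They are $I$-cellular, so $\Y(U)$ is $\T$-cofibrant. If $U=P$ we are done.

Otherwise, apply $(*)$ to some $x\notin U$. The morphism $\Y(U\cap V)\to\Y(V)$ is special because $U\supset P_0$. By Corollary~\ref{cor:cancel}, its latching maps are in $I$. The morphism $\Y(U)\to\Y(U\cup V)$ is a pushout of it, so we can take $U_{\alpha+1}=U\cup V$. The chain is strictly increasing, so it reaches $P$.
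\end{proof}

\section{Model structures from reflection}\label{sec:reflection}

Recall that $\kappa$ is supercompact if for every $\theta\geqslant\kappa$ there is an elementary embedding $\pi$ of the universe into a transitive class $N$ closed under $\theta$-sequences, with critical point $\kappa$ and $\pi(\kappa)>\theta$.

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:loc}]
For Theorem~\ref{th:main}, let $\MM$ be the class of combinatorial model structures with $S\subset\W$. For Theorem~\ref{th:loc}, let $I_1$ generate the cofibrations of $M$, enlarge $\lambda$ so that $I_1$ lies in $\A$, and require in addition that the cofibrations be contained in $\cof(I_1)$. This requirement says exactly that $\W$ contains the equivalences of $M$.

In both cases $\MM$ is closed under intersections of sets of members, including the empty intersection. Its members are specified by sets of generating cofibrations, so we can quantify over them. Call a frame $X$ \emph{realized} if all the $c^n_X$ are cofibrations in some member of $\MM$.

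Let $\kappa$ be supercompact, with $\lambda<\kappa$ and $\A$ of rank less than $\kappa$. Up to isomorphism there is only a set of $\kappa$-presentable frames. Intersecting a set of members of $\MM$, we obtain $M_0\in\MM$ that realizes every realized $\kappa$-presentable frame. Let $\T$ be its class of trivial fibrations.

Let $c$ be a cofibration of any member of $\MM$. Let $Y$ be a frame of $c$ in that structure, and $(P,P_0,\Y)$ a presentation of $Y$. We claim that $(*)$ holds. Proposition~\ref{prop:decomp} then shows that $c$ is built from cofibrations of $M_0$ between $\kappa$-presentable objects. It follows that $M_0$ is least in $\MM$, and that it is $\kappa$-combinatorial.

Let $U$ and $x$ be as in $(*)$. Both $\Y(U)$ and $\Y(P)$ are realized, hence realized by a single member $\W'$ of $\MM$. Choose a set $I'$ of generating cofibrations for $\W'$ that contains $J$ and the arrows $c^n$ of these two frames. Take $\pi$ and $N$ as above, with $\theta$ at least the cardinality of the transitive closure of all these data. For Theorem~\ref{th:loc}, include in the data a description of each arrow of $I'$ as a retract of an $I_1$-cellular map.

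We first check that $\Y(U)$ and $\Y(P)$ are realized in $N$. Let $f$ be an arrow of $N$, and factor it in $N$ as an anodyne arrow followed by a fibration $p$. By Remark~\ref{rk:abs} this is such a factorization in $\C$. So $f\in\W'$ if and only if $p\in\rlp(I')$, and the last condition is absolute. Thus $\W'\cap N$ is a class of $N$. It satisfies $2$-out-of-$3$ and contains $S$ and the anodyne arrows. Its fibrations are the arrows that $N$ places in $\rlp(I')$. By Lemma~\ref{lem:recog} applied in $N$, it is a member of the class $\MM$ as defined in $N$, with generating cofibrations $I'$.

Now let $V^*=\{\pi(y):y\in P\}$. This set lies in $N$, has cardinality less than $\pi(\kappa)$ there, and contains $\pi(x)$. It is a sieve of $\pi(P)$, because the principal sieves of $P$ have cardinality less than $\kappa$. Since $\pi$ fixes $\A$ and its arrows, the restriction of $\pi(\Y)$ to $V^*$ is a copy of $\Y$. Hence
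\[ \pi(\Y)(V^*)\cong\Y(P),\qquad \pi(\Y)(\pi(U)\cap V^*)\cong\Y(U), \]
and these frames are realized in $N$.

By elementarity, there is a $\kappa$-small sieve $V\ni x$ of $P$ such that $\Y(V)$ and $\Y(U\cap V)$ are realized. These frames are $\kappa$-presentable, so they are $\T$-cofibrant by the choice of $M_0$. This proves $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:VP}]
Assume Vop\v{e}nka's principle, and let $\T$ be the class of trivial fibrations of a model structure on $\C$. Consider quadruples $(P,\Y,U,x)$, where $P$ is a locally $\lambda$-small poset, $\Y$ is a $P$-diagram of $\lambda$-presentable frames, $U$ is a sieve, $x\in P$, and both $\Y(P)$ and $\Y(U)$ are $\T$-cofibrant. The \emph{size} of a quadruple is the least cardinality of a sieve $V\ni x$ for which $\Y(V)$ and $\Y(U\cap V)$ are $\T$-cofibrant. It is at most $|P|$.

If the sizes are bounded, then $(*)$ holds with one $\kappa$ for the frames of all cofibrations, and the model structure is combinatorial. Suppose that they are unbounded. Choose quadruples indexed by the ordinals, such that the size of each exceeds the cardinality of all the earlier posets.

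View each quadruple as a first order structure on $P$, in a fixed language. The language has the order, a predicate for $U$, a constant for $x$, predicates recording the values of $\Y$ on elements and on inequalities, and $\lambda$ unary functions that enumerate each principal sieve. By Vop\v{e}nka's principle, one of these structures embeds elementarily into another. For reasons of cardinality, the embedding goes from an earlier $(P,\Y,U,x)$ to a later $(P',\Y',U',x')$. Its image is a sieve $V\ni x'$, with $\Y'(V)\cong\Y(P)$ and $\Y'(U'\cap V)\cong\Y(U)$. So the later quadruple has size at most $|P|$, a contradiction.

Conversely, if Vop\v{e}nka's principle fails, there is a proper class of nonempty graphs $A_\alpha$ with no morphisms between them other than identities \cite[Chapter 6]{AR}. For a graph $X$, let $\Gamma X$ be the union of the images of all morphisms $A_\alpha\to X$. Then $\Gamma$ is a coreflection. The class $\W$ of arrows inverted by $\Gamma$ is the right class of a factorization system, by the dual of \cite[\S3]{CHK}. By Lemma~\ref{lem:recog}, it defines a model structure in which every arrow is a fibration.

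If this structure were combinatorial, $\W$ would be closed under $\kappa$-filtered colimits for some regular $\kappa$. Choose $A_\alpha$ of cardinality at least $\kappa$. Each $\kappa$-small subgraph $X$ has $\Gamma X=\emptyset$, by rigidity, so $\emptyset\to X$ is in $\W$. Their colimit $\emptyset\to A_\alpha$ is not in $\W$.
\end{proof}

\section{When every object is fibrant}\label{sec:fibrant}

In this section all objects of $\C$ are fibrant. We prove the implication $(1)\Rightarrow(2)$ and the last sentence of Theorem~\ref{th:fibrant}.

\begin{definition}
Let $\T_0$ be the class of fibrations $p$ for which there is an anodyne $j$ such that $pj$ is anodyne or belongs to $S$. A frame $Y$ is \emph{admissible} if $Y^{-1}$ is initial, its arrows $s$ are anodyne, and it is $\T_0$-cofibrant.

Let $\T$ be the class of fibrations with the right lifting property against $c^n_Y$ for all $n$ and all admissible $Y$. Let $\W$ be the class of composites $pj$ with $j$ anodyne and $p\in\T$.
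\end{definition}

The class $\T$ contains $\T_0$, and it is closed under composition, pullbacks and retracts. In particular $S\subset\W$. The next two propositions use no large cardinals.

\begin{prop}\label{prop:2of3}
The class $\W$ satisfies $2$-out-of-$3$, and the fibrations in $\W$ are the members of $\T$.
\end{prop}

\begin{proof}
\emph{Step 1: $\T$ satisfies $2$-out-of-$3$ among fibrations.} Let $p,q$ be composable fibrations with $qp\in\T$, and let $Y$ be admissible.

Suppose $p\in\T$. The arrow $\emptyset\to\partial Y^n$ is a finite composite of pushouts of the $c^m_Y$. So the top arrow of any square from $c^n_Y$ to $q$ lifts along $p$, and a filler against $qp$ gives a filler against $q$.

Suppose instead $q\in\T$, and let $(u,g)$ be a square from $c^n_Y$ to $p$. Let $v$ be a filler of $(u,qg)$ against $qp$. Lifting $c^{n+1}_Y$ against $q$ gives $H$ with $Hs=pv$ and $Ht=g$. As $s$ is anodyne, there is $H'$ with $H's=v$ and $pH'=H$. Then $H't$ fills $(u,g)$.

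\emph{Step 2: if $j$ is anodyne and $g$, $gj$ are fibrations, then $g\in\T$ if and only if $gj\in\T$.} Lifting $j$ against $gj$ gives $\rho$ with $\rho j=1$ and $gj\rho=g$. So $gj$ is a retract of $g$, which proves one implication. Assume $gj\in\T$, and factor $\rho=\rho'j'$ with $j'$ anodyne and $\rho'$ a fibration. Then $\rho'\in\T_0$, since $\rho'j'j=1$. Hence $gj\rho'\in\T$, and the first implication applies to $g=(gj\rho')j'$.

\emph{Step 3: membership in $\W$ can be tested on any factorization.} Let $pj=p'j'$, with $j,j'$ anodyne and $p,p'$ fibrations. Choose $h$ with $hj=j'$ and $p'h=p$, and factor $h=qi$ with $i$ anodyne and $q$ a fibration. Then $q\in\T_0$ and $p=(p'q)i$. By Steps 1 and 2, $p\in\T$ if and only if $p'\in\T$.

It follows that the fibrations in $\W$ are the members of $\T$, and that precomposition with an anodyne arrow does not affect membership in $\W$. By Step 1, $2$-out-of-$3$ holds for $f$, $q$ and $qf$ whenever $q$ is a fibration.

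\emph{Step 4: if $p:E\to B$ is a fibration and $j:B\to B'$ is anodyne, then $jp\in\W$ if and only if $p\in\T$.} Factor $(1,j)$ as an anodyne arrow $i:B\to D$ followed by a fibration $(a,b):D\to B\times B'$. Since all objects are fibrant, $a$ and $b$ are fibrations, and so they lie in $\T_0$.

Let $a'$ and $p'$ be the projections of $E\times_BD$ to $E$ and $D$, and let $i'=(1,ip)$. Then $a'\in\T$ and $a'i'=1$, so $i'\in\W$. As $jp=(bp')i'$, Steps 3 and 1 give
\[ jp\in\W\iff bp'\in\T\iff p'\in\T\iff ap'=pa'\in\T\iff p\in\T. \]

Finally, let $f=pj$ and $g=qj'$ be composable, with $j,j'$ anodyne and $p,q$ fibrations. By Steps 3 and 4, the arrows $f$, $g$, $gf$ are in $\W$ exactly when $j'p$, $q$, $qj'p$ respectively are. The latter three satisfy $2$-out-of-$3$ by Step 3.
\end{proof}

\begin{prop}\label{prop:least}
Every model structure $\W'$ on $\C$ with $S\subset\W'$ contains $\W$.
\end{prop}

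\begin{proof}
The members of $\T_0$ are trivial fibrations of $\W'$. So, if $B$ is cofibrant for $\W'$, any frame $Y$ of $\emptyset\to B$ is admissible. The lifting properties against $c^0_Y$ and $c^1_Y$ show that each $p\in\T$ induces a bijection on homotopy classes of maps out of $B$. All objects are fibrant, so $p$ is invertible in the homotopy category, and $p\in\W'$.
\end{proof}

By Lemma~\ref{lem:recog}, it remains to show that $\T=\rlp(I)$ for a set $I$. Say that a morphism of frames $X\to X'$ \emph{solves $\T_0$} if, for all $n$ and all $p\in\T_0$, every square from $c^n_{X'}$ to $p$ has a filler after restriction to $c^n_X$. This property is preserved by postcomposition with any morphism.

\begin{lemma}\label{lem:ultra}
Let $\mu>\lambda+|\A|$ and $\kappa\geqslant\mu$ be regular cardinals, with $\kappa$ $\mu$-strongly compact. Let $\Y$ be a diagram of $\lambda$-presentable frames on a locally $\lambda$-small poset $P$, with $\Y(P)$ $\T_0$-cofibrant. Then every $\mu$-small sieve $V_0$ is contained in a $\kappa$-small sieve $V$ such that $\Y(V_0)\to\Y(V)$ solves $\T_0$.
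\end{lemma}

\begin{proof}
It suffices to treat one $n$ at a time and take the union of the resulting sieves. Write $c_V$ for $c^n_{\Y(V)}$. Suppose that for every $\kappa$-small sieve $V\supset V_0$ there is a square $c_V\to p_V$, with $p_V\in\T_0$, whose restriction to $c_{V_0}$ has no filler.

These sieves form a $\kappa$-directed poset. Let $\U$ be a $\mu$-complete ultrafilter on it containing all the final segments, and form the ultraproduct
\[ p=\colim_{Z\in\U}\ \prod_{V\in Z}p_V. \]
This arrow is computed pointwise on presheaves. So it is isomorphic to the arrow represented by $V\mapsto p_V$ in the transitive ultrapower $N$ of the universe by $\U$. We may take the objects and arrows of $\A$ to be ordinals below $\mu$, so that the ultrapower embedding fixes $\A$, $J$ and $S$. By \L o\'s's theorem, $N$ regards this arrow as a member of $\T_0$. As $N$ is closed under sequences of length less than $\mu$, Remark~\ref{rk:abs} gives $p\in\T_0$.

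For each $\kappa$-small sieve $V'$, the composites $c_{V'}\to c_V\to p_V$ for $V\supset V'$ define a square $c_{V'}\to p$. These squares are compatible, and they define a square $c_P\to p$, which has a filler. The domain and codomain of $c_{V_0}$ are $\mu$-presentable, and the colimit defining $p$ is $\mu$-filtered. So the restriction of this filler to $c_{V_0}$ comes from a filler against $\prod_{V\in Z}p_V$ for some $Z\in\U$. This contradicts the choice of the squares.
\end{proof}

\begin{lemma}\label{lem:omega}
Let $X_0\to X_1\to\cdots$ be special morphisms that solve $\T_0$. Then $X=\colim X_k$ is $\T_0$-cofibrant.
\end{lemma}

\begin{proof}
Consider a square from $c^n_X$ to $p\in\T_0$. Its restriction to each $X_k$ has a filler. We construct fillers $w_k$ on $X_k$, for $k\geqslant1$, such that $w_{k+1}$ and $w_k$ agree on $X_{k-1}$.

Choose $w_1$ arbitrarily. Given $w_k$, choose a filler $v$ on $X_{k+1}$. The restriction of $v$ to $X_k$ and the filler $w_k$ define a square from $c^{n+1}_{X_k}$ to $p$, as in Lemma~\ref{lem:HEP}. This square has a filler after restriction to $X_{k-1}$. That lemma, applied to $X_{k-1}\to X_{k+1}$, now provides $w_{k+1}$.

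The restrictions of $w_{k+1}$ to $X_k$ are compatible, and they define a filler on $X$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem~\ref{th:fibrant}]
Any cardinal above a $\mu$-strongly compact one is $\mu$-strongly compact. So we can choose regular cardinals $\lambda+|\A|<\mu_0<\mu_1<\cdots$ such that $\mu_{k+1}$ is $\mu_k$-strongly compact. Let $\kappa$ be the successor of their supremum.

Let $Y$ be admissible, with a presentation $(P,\emptyset,\Y)$. We check $(*)$ for $\T$ and $\kappa$. Given $U$ and $x$, the frames $\Y(U)$ and $\Y(P)$ are $\T_0$-cofibrant. Starting from the principal sieve $V_0$ of $x$, apply Lemma~\ref{lem:ultra} to both posets $P$ and $U$. This gives an increasing sequence of $\mu_k$-small sieves $V_k$ such that
\[ \Y(V_k)\to\Y(V_{k+1})\quad\text{and}\quad\Y(U\cap V_k)\to\Y(U\cap V_{k+1}) \]
solve $\T_0$. These morphisms are special, as $P_0$ is empty. Let $V=\bigcup V_k$. By Lemma~\ref{lem:omega}, the frames $\Y(V)$ and $\Y(U\cap V)$ are $\T_0$-cofibrant. They are therefore admissible, and so $\T$-cofibrant. This proves $(*)$.

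Let $I$ be a set of representatives of the arrows of $\llp(\T)$ between $\kappa$-presentable objects. It contains $J$ up to isomorphism, so Proposition~\ref{prop:decomp} gives $\rlp(I)=\T$. By Proposition~\ref{prop:2of3} and Lemma~\ref{lem:recog}, $\W$ is a combinatorial model structure. By Proposition~\ref{prop:least}, it is least among all model structures containing $S$.
\end{proof}

\section{Large cardinals are necessary}\label{sec:necessary}

\begin{notation}
Let $\mu$ be an infinite cardinal, $k=\mathbb F_2$, and $E$ the $k$-vector space with basis $(v_i)_{i<\mu}$. Let $R=\End_k(E)$, and let $e\in R$ be the coordinate projection onto $kv_0$. As left $R$-modules, $E\cong Re$ is projective and $R\cong E^\mu$.

Since $|E|=\mu$, a $\mu^+$-complete ultrafilter $\U$ on a set $\Omega$ defines an $R$-linear map $\lim_\U:E^\Omega\to E$. For a filter $\F$ on $\Omega$, we write $E^\Omega/\F=\colim_{Z\in\F}E^Z$.
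\end{notation}

The following is a variant of the \L o\'s--Eda theorem \cite[Theorem III.3.2]{EM}. For $\mu=\aleph_0$, in the absence of measurable cardinals, it appears in \cite{Zha}.

\begin{lemma}\label{lem:Los}
Every $R$-linear map $\varphi:E^\Omega\to E$ is a finite sum of maps $\lim_\U$, for $\mu^+$-complete ultrafilters $\U$. If $\varphi$ factors through $E^\Omega/\F$, these ultrafilters can be taken to contain $\F$.
\end{lemma}

\begin{proof}
For $Z\subset\Omega$, let $1_Z$ be equal to $v_0$ on $Z$ and to $0$ elsewhere. It is fixed by $e$, so $\varphi(1_Z)=m(Z)v_0$ for some $m(Z)\in k$.

For $a:\Omega\to\mu$, put $x_a=(v_{a(\omega)})_{\omega\in\Omega}$. Given $\sigma\subset\mu$, apply to $x_a$ the element of $R$ that sends $v_i$ to $v_0$ for $i\in\sigma$ and to $0$ otherwise. We find that $m(a^{-1}\sigma)$ is the sum of the coordinates of $\varphi(x_a)$ indexed by $\sigma$. So in a partition of $\Omega$ into at most $\mu$ pieces, only finitely many pieces have nonzero measure, and $m$ is additive on arbitrary unions of pieces.

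Call a set \emph{null} if all its subsets have measure $0$. The null sets form a $\mu^+$-complete ideal, and there is no infinite family of disjoint non-null sets. The quotient Boolean algebra is therefore finite. Its atoms have measure $1$, and they define $\mu^+$-complete ultrafilters $\U_1,\dots,\U_n$. The maps $\varphi$ and $\sum\lim_{\U_i}$ agree on the elements $x_a$, and every element of $E^\Omega$ is an $R$-multiple of one of these.

If $\varphi$ factors through $E^\Omega/\F$, the complements of members of $\F$ are null. So each $\U_i$ contains $\F$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:fibrant}, and proof of Example~\ref{ex:Ab}]
The implication $(2)\Rightarrow(3)$ is clear. Assume (3), and let $\W$ be the minimal model structure on $R$-modules. It is $\kappa$-combinatorial for some regular $\kappa$, so its trivial fibrations are closed under products and $\kappa$-filtered colimits. The anodyne arrows are the split monomorphisms with projective cokernel. In particular, $E\to0$ is a trivial fibration.

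Let $\F$ be a proper $\kappa$-complete filter on $\Omega$, and put $T=E^\Omega/\F$. Then $T\neq0$, and $T\to0$ is in $\W$. Suppose that $\Hom(T,E)=0$. Every projective module embeds in a power of $E$, so Example~\ref{ex:WT} applies to $T$. By minimality $\W\subset\W_T$, and so $\Hom(T,T)=0$, which is absurd.

Hence $\Hom(T,E)\neq0$. By Lemma~\ref{lem:Los}, $\F$ extends to a $\mu^+$-complete ultrafilter. Thus $\kappa$ is $\mu^+$-strongly compact, which proves (1).

For abelian groups, take $R=E=\mathbb Z$ and use the \L o\'s--Eda theorem in place of Lemma~\ref{lem:Los}. It says that every homomorphism $\mathbb Z^\Omega\to\mathbb Z$ is a linear combination of limits along countably complete ultrafilters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:none}]
Choose $\mu$ above all measurable cardinals, so that every $\mu^+$-complete ultrafilter is principal. Lemma~\ref{lem:Los} then gives $\Hom_R(E^\Omega,E)=k^{(\Omega)}$. Hence, for every vector space $M$, the canonical map
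\[ \eta_M:E\otimes_kM\to\Hom_k(M^*,E) \]
induces a bijection on $\Hom_R(-,E)$. Indeed, both sides are identified with $M^*$.

\emph{The category.} Let $\B$ be the category of $R$-modules $X$ equipped with a $k$-linear operator $\tau$ on $eX$. It is the category of modules over a ring. Let $L$ be the left adjoint of the forgetful functor to $R$-modules.

For $X\in\B$ and a linear form $\rho$ on $eX$, let $X_\rho$ be $X\oplus E$ with $\tau(x,y)=(\tau x,\rho(x)v_0)$. The functor $X\mapsto(eX)^*$ sends colimits to limits, so it is represented by a pair $(G,\rho_0)$. Let $g:G_{\rho_0}\to G$ be the projection. Every projection $X_\rho\to X$ is a pullback of $g$.

Let $\E$ be the class of arrows left orthogonal to $g$. It is closed under composition and pushouts. It contains the arrows $L\eta_M$, because $g$, as a map of $R$-modules, is a product projection with fibre $E$.

We take $\C=\B^\to$, and let $s=(1,g)$ be the morphism from $1_{G_{\rho_0}}$ to $g$. An object $f$ of $\C$ is in $\E$ if and only if $\Hom(f,s)$ is bijective. So each $f\in\E$ gives a combinatorial model structure $\W_f\ni s$, by Example~\ref{ex:WT}.

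\emph{A universal arrow.} Suppose that a model structure $\W\ni s$ is contained in all the $\W_f$. Put $Y=LE$, and let $Q$ be a cofibrant replacement of the object $Y\to0$. Anodyne arrows are invertible, so cylinders are trivial, and $\Hom(Q,-)$ sends equivalences to bijections. Thus $Q\in\E$.

For each $f\in\E$, the map $\Hom(f,Q)\to\Hom(f,Y\to0)$ is bijective. Taking for $f$ the identity arrows, we see that $Q$ has the form $Y\to X$. It is then terminal among the arrows of $\E$ with domain $Y$. So every arrow of $\E$ with domain $X$ has a retraction. By forming pushouts, maps into $X$ extend along all arrows of $\E$.

\emph{The contradiction.} Put $M=eX$ and $D=\Hom_k(M^*,E)$, so that $eD=M^{**}$. Write $\eta=\eta_M$; on $e$-parts it is the embedding $M\to M^{**}$. There is an $R$-linear map $E\otimes M\to X$ sending $v_0\otimes m$ to $\tau m$. Since $L\eta\in\E$, it extends to an $R$-linear map $\iota:D\to X$.

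Let $X'$ be $X\oplus D$ with $\tau(x,y)=(\tau x,\eta x)$. The projection $X'\to X$ is the fibre product of the projections $X_\rho\to X$, for $\rho$ in a basis of $M^*$. So it is right orthogonal to $\E$. It splits over $R$, so $Y\to X$ lifts to $X'$, and orthogonality gives a section $(1,\sigma):X\to X'$ in $\B$. This means that $\sigma:X\to D$ is $R$-linear and that $\sigma\tau m=\eta m$ for $m\in M$.

Therefore $\sigma\iota\eta=\eta$. As $D$ is a power of $E$, this forces $\sigma\iota=1$. So $M^{**}$ embeds in $M$, and $M$ is finite dimensional. The operator $\tau$ is injective on $M$, because $\sigma\tau=\eta$. It is therefore surjective.

On the other hand, give $E$ the operator $0$. Then $E\to0$ is a pullback of $g$, so the counit $Y\to E$ extends to a morphism $X\to E$ in $\B$. This morphism is nonzero on $M$ and zero on $\tau M$, a contradiction.
\end{proof}

\end{document}
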